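# An asymptotically optimal search for overlapping galactic white dwarf binaries using an $\mathcal F$-statistic template bank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an $\mathcal F$-statistic search for overlapping white-dwarf binary signals in LISA data and determine its performance in the limit of large Doppler modulation index $\kappa$. The search alternates a template-bank stage, a convex confirmation step that rejects secondary maxima, and subtraction. We prove that it recovers the binaries whose squared signal-to-noise ratio, measured against instrumental noise and a self-consistent time-dependent foreground, exceeds $4\ln\kappa$. The fractions of misses and false alarms can be made arbitrarily small. For a class of populations that includes power-law source counts, we also prove that no method, global fits included, can identify a positive fraction of the remaining binaries. For suitable source counts the search comes arbitrarily close to the Shannon bound. The results are analytic and asymptotic.

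## 1. Introduction

The gravitational-wave signals of galactic white-dwarf binaries (WDBs) will overlap in the data of LISA. A standard tool for finding them is the $\mathcal F$-statistic [1, 2]. Whelan, Prix and Khurana [3] combined it with the rigid adiabatic response [4] and with a coincidence test against secondary maxima. Source confusion remained the limitation of their pipeline, which found 3 of the 44 signals in the most crowded data set of Mock LISA Data Challenge 1B. Iterative subtraction [5–8] and Bayesian global fits [9, 10] have since done much better on simulated data. To our knowledge, none of these searches has a proven recovery guarantee in confusion.

Forecasts of what can be resolved *assume* that every source above a signal-to-noise ratio (SNR) threshold is subtracted, and iterate until the foreground stops changing [11, 12]. The foreground's annual modulation can be included [13]. Liang *et al* [14] recently argued, from the Occam factor of a binary and from simulations, that this fixed point is a limit of the data and not of the method. Cornish [15] estimated a limit from Shannon's formula and asked how closely it can be approached.

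Analogous thresholds are known in coding theory, where successive decoding achieves capacity for random Gaussian codebooks [16, 17]. We borrow that idea, but its proofs do not carry over, because a LISA template bank is deterministic and has sidelobes comparable to its main peaks. Guarantees for deterministic dictionaries, such as [18] for radar, hold up to unspecified constants and logarithmic factors.

Here we prove both halves of the fixed-point picture, with the sharp constant, in the limit of large Doppler index. An explicit polynomial-time search reaches the largest fixed point, and no method gets below the smallest. For power-law source counts the two coincide. The sky distribution may be anisotropic, and the response may be the full rigid adiabatic one.

## 2. Signals from a population of binaries

We consider $B$ frequency bins of width $1/T$ around a frequency $f$, and measure time in units of the observation time $T$. After heterodyning and whitening, the data are vectors $x(t)\in\mathbb C^m$ at $t=0,1/B,\dots,(B-1)/B$, with one component for each noise-independent channel:

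$$
x=n+\sum_{s=1}^N h_s,\qquad h_s(t)=\sqrt L\,\varphi_{\theta_s}(t)\,u_s(t),\qquad u_s(t)=G(t,\hat k_s)\,a_s. \tag{1}
$$

The entries of $n$ are independent standard complex Gaussians. The Doppler parameters $\theta=(\nu,\hat k)$ are the frequency offset in bins and the sky direction. They determine the carrier

$$
\varphi_\theta(t)=B^{-1/2}\exp i\,[\,2\pi\nu t+w_1\cos\omega t+w_2\sin\omega t\,],\qquad w=\kappa\,\hat k_\parallel. \tag{2}
$$

Here $\hat k_\parallel$ is the projection on the ecliptic, $\omega=2\pi T/(1\,\mathrm{yr})$ and $\kappa=2\pi fR_{\rm orb}/c$. The four real amplitude parameters form $a\in\mathbb C^2$. The $m\times2$ matrix $G$ holds the complex amplitude-modulation coefficients. Both $G$ and $\kappa$ are frozen at the centre of the band.

Write $\|g\|_*=\sup|g|+\mathrm{Lip}(g)$ for a function on $[0,1]$. We make two assumptions.

- **Response.** $\|G(\cdot,\hat k)\|_*$ is bounded, and $G$ is continuous in $\hat k$ up to rotations of the polarization basis. The amplitude metric $\int_0^1G^\dagger G\,dt$ is uniformly positive definite.
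- **Population.** The sources are independent. The frequency $\nu$ is uniform on $[0,B)$ and independent of $(\hat k,a)$. The law $\Pi$ of $(\hat k,a)$ has bounded sky density and bounded $|a|$, and is invariant under $a\to e^{i\phi}a$. Given $\hat k$ and $a/|a|$, the law of $|a|$ has no atoms.

We let $\kappa\to\infty$ with $G$, $\Pi$, $\omega$ and two constants $\mu>0$, $b>1$ fixed, and set

$$
L=\ln\kappa^2,\qquad B=\lceil\kappa^b\rceil,\qquad N=\lfloor\mu B/L\rfloor. \tag{3}
$$

There are of order $e^L$ distinguishable templates per bin. In this scaling, instrumental noise, confusion noise and the trials factor all matter at leading order. Below, $C$ denotes constants that depend only on the fixed quantities, and "w.h.p." means with probability tending to one.

## 3. The $\mathcal F$-statistic method in confusion noise

### 3.1. Weighted statistic and template bank

A *weight* is a Hermitian matrix function $S(t)$ with $S\ge1$ and $\|S\|_*\le C$. It defines the scalar product

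$$
\langle y,z\rangle=\sum_t y(t)^\dagger S(t)^{-1}z(t).
$$

All weights give equivalent norms. Let $P_\theta$ be the orthogonal projector on $V_\theta=\{\varphi_\theta G(\cdot,\hat k)a:a\in\mathbb C^2\}$. Then

$$
\mathcal F(\theta;y)=\|P_\theta y\|^2,\qquad \|h_s\|^2=L\,q_S(u_s)+o(1),\qquad q_S(u)=\int_0^1u^\dagger S^{-1}u\,dt. \tag{4}
$$

The squared SNR is $2\|h_s\|^2$, so $q_S>1$ means $\mathrm{SNR}^2>4\ln\kappa$.

We measure Doppler distance by $d(\theta,\theta')=|\Delta\nu|+|\Delta w|$, with $\Delta\nu$ reduced modulo $B$. By (2) and the response assumption, every $v\in V_{\theta'}$ can be written as

$$
v=\varphi_\theta\,g,\qquad \|g\|_*\le C\,[1+d(\theta,\theta')]\,\|v\|. \tag{5}
$$

The template bank is a grid of spacing $1/\lceil L\rceil$ in $(\nu,w_1,w_2)$, in both hemispheres. It has at most $CB\kappa^2L^3$ points, of which at most $C(rL)^3$ lie in any ball of radius $r\ge1$. Its worst-case mismatch tends to zero.

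### 3.2. Self-consistent foreground

For a phase-invariant class $A$ of values of $(\hat k,a)$, put

$$
S[A](t)=1+\mu\,\mathrm E\big[u(t)u(t)^\dagger\,1_A\big]. \tag{6}
$$

Because $\nu$ is uniform, different time samples are uncorrelated. The noise plus the sources in $A$ therefore has covariance at most $S[A]$, with equality up to the rounding in (3).

The map $\mathcal T(S)=S[\{q_S<1\}]$ is increasing in the matrix order. We iterate it from both ends:

$$
\begin{aligned}
A_0&=\text{all},& S_j&=S[A_j],& A_{j+1}&=\{q_{S_j}<1\},\\
A^-_0&=\emptyset,& S^-_j&=S[A^-_j],& A^-_{j+1}&=\{q_{S^-_j}<1\}.
\end{aligned}\tag{7}
$$

The classes $A_j$ decrease and the classes $A_j^-$ increase, so $S_j\downarrow S^+$ and $S_j^-\uparrow S^-$ uniformly in $t$. Since $\Pi(q_S=1)=0$ for every $S$, the limiting classes are $\{q_{S^\pm}<1\}$ up to null sets. Thus $S^-\le S^+$ are the smallest and largest fixed points of $\mathcal T$.

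## 4. Modelling the interference between sources

### 4.1. Overlap of two templates

**Lemma 1.** *For unit vectors $v\in V_\theta$ and $v'\in V_{\theta'}$ at distance $d$,*

$$
|\langle v,v'\rangle|\le C\big[d^{-1/4}+(\kappa/B)^{1/2}\big].
$$

*Proof.* We may assume $d\ge16$. The product has the form $B^{-1}\sum_tg(t)e^{i\psi(t)}$, where $\|g\|_*\le C$ and $\psi=2\pi\Delta\nu\,t+|\Delta w|\cos(\omega t-\lambda)$.

Partial sums of $e^{2\pi i\Delta\nu t}$ are at most $B/(2|\Delta\nu|)$. Summation by parts therefore gives the bound $C(1+|\Delta w|)/|\Delta\nu|$. This suffices if $|\Delta\nu|\ge\sqrt{\kappa B}$, or if $|\Delta w|\le d^{3/4}$.

Otherwise, replace the sum by an integral, with error at most $Cd/B\le C(\kappa/B)^{1/2}$. Split $[0,1]$ into a bounded number of intervals, on each of which $|\psi''|$ or $|\psi'''|$ exceeds $|\Delta w|/C$. Van der Corput's lemma [19, ch. VIII] states that $|\psi^{(k)}|\ge M$ with $k\ge2$ implies $|\int ge^{i\psi}|\le C_kM^{-1/k}\|g\|_*$. The integral is thus at most $C|\Delta w|^{-1/3}\le Cd^{-1/4}$. ∎

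### 4.2. Sums over many sources

Subtraction errors depend on the data, so they cannot be treated as having independent phases. We need a bound that holds for all envelopes at once. The proof uses decoupling and symmetrization, as in [20].

**Lemma 2.** *There is a random variable $X$ with $\mathrm EX\le CN/\sqrt L$ such that, for all weights and all envelopes $g_s$,*

$$
\Big\|\sum_s\varphi_{\theta_s}g_s\Big\|^2\le\sum_s\|\varphi_{\theta_s}g_s\|^2+X\max_s\|g_s\|_*^2. \tag{8}
$$

*Proof.* We first use the unweighted scalar product on $\mathbb C^B$. Fix $\tau$, put $\psi_s=1_{t\ge\tau}\,\varphi_{\theta_s}$, and define

$$
X_\tau=\sup_{|c_s|,|c'_s|\le1}\Big|\sum_{s\ne s'}\bar c_sc'_{s'}\langle\psi_s,\psi_{s'}\rangle\Big|.
$$

Uniformity of $\nu$ gives $\mathrm E|\langle\psi_s,e\rangle|^2\le\|e\|^2/B$ for any fixed $e$.

Let $I$ be a uniformly random subset of the indices. The off-diagonal sum is four times the average over $I$ of its part with $s\in I$, $s'\notin I$. Hence

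$$
X_\tau\le4\,\mathrm E_I\sup_{e\in\mathcal E}\sum_{s\in I}|\langle\psi_s,e\rangle|,\qquad \mathcal E=\Big\{\sum_{s'\notin I}c'_{s'}\psi_{s'}:|c'_{s'}|\le1\Big\}.
$$

Condition on $I$ and on the sources outside it. For each $e$, the sum has mean at most $N\|e\|/\sqrt B$. Moreover $\sup_{\mathcal E}\|e\|^2\le N+X_\tau$.

Apply the symmetrization and contraction inequalities [21, lemma 6.3 and theorem 4.12] to the real and imaginary parts. With independent random signs $\epsilon_s$, they bound the expected supremum of the centred sum by

$$
C\,\mathrm E\sup_{e\in\mathcal E}\Big|\Big\langle\sum_{s\in I}\epsilon_s\psi_s,e\Big\rangle\Big|\le C\sum_{s'\notin I}\mathrm E\Big|\Big\langle\sum_{s\in I}\epsilon_s\psi_s,\psi_{s'}\Big\rangle\Big|\le CN\sqrt{N/B}.
$$

So the finite number $\xi=\mathrm EX_\tau/N$ satisfies $\xi\le C\sqrt{N/B}\,(1+\sqrt{1+\xi})$. Since $N/B\le\mu/L$, this gives $\xi\le C/\sqrt L$, uniformly in $\tau$.

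Now expand each component of $g_s$ and of $S^{-1}g_{s'}$ as $g(t)=g(0)+\int_0^1g'(\tau)1_{t\ge\tau}\,d\tau$. A product of two such indicators is another one. The cross terms in (8) are therefore at most $C(X_0+\int_0^1X_\tau\,d\tau)\max_s\|g_s\|_*^2$, which defines $X$. ∎

### 4.3. Tail of the confusion noise

Put $R=L^5$. For a sum $z$ of sources and noise, let $z^\theta$ be the same sum without the sources within distance $R$ of $\theta$.

**Lemma 3.** *Let $z$ be a sum of independent sources with bounded amplitudes and uniform phases, with or without the noise $n$. Suppose its covariance is at most the weight $S$. Then, uniformly in $\theta$ and in bounded $\lambda\ge0$,*

$$
\Pr\big(\|P_\theta z^\theta\|^2\ge\lambda L\big)\le e^{-\lambda L+o(L)}.
$$

*Proof.* Fix a unit vector $v\in V_\theta$. Let $\xi_s$ be the contribution of source $s$ to $Y=\langle v,z^\theta\rangle$. Lemma 1 gives $|\xi_s|\le CL^{-3/4}$, and the covariance bound gives $\mathrm E|Y|^2\le1$.

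For $0\le p\le C\sqrt L$ we have $p|\xi_s|\to0$ uniformly. Averaging over the phase,

$$
\mathrm E\,e^{2p\,\mathrm{Re}\,\xi_s}=\mathrm E\,I_0(2p|\xi_s|)\le\mathrm E\,e^{p^2|\xi_s|^2}\le e^{(1+o(1))p^2\mathrm E|\xi_s|^2}.
$$

The Gaussian term obeys the same bound. By independence and Markov's inequality, $\Pr(\mathrm{Re}\,Y\ge p)\le e^{-(1-o(1))p^2}$. A union bound over a $1/L$-net of the unit sphere of $V_\theta$, which has $O(L^3)$ points, completes the proof. ∎

The expected number of sources within distance $2R$ of a given point is at most $CR^2/\kappa\le\kappa^{-1/2}$. The probability of finding $\ell$ of them is thus at most $\kappa^{-\ell/2}$. The bank has polynomially many points, so a union bound and lemma 3 give constants $\ell$ and $C_0$ such that, w.h.p., for every template in the bank,

$$
\#\{s:d(\theta_s,\theta)\le R\}\le\ell,\qquad \|P_\theta z\|\le C_0\sqrt L. \tag{9}
$$

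## 5. Search pipeline

The search runs a fixed number of rounds. Each has a tolerance $\delta$, a radius $r$ and a gain $\gamma$. It acts on the current residual $y$, which is initially $x$.

1. **Noise model.** Divide $[0,1]$ into $K=\lceil C_1/\delta\rceil$ equal blocks, where $C_1$ is a large constant. Average $y(t)y(t)^\dagger$ over each block. Round the result to a fixed lattice of Hermitian matrices, with error at most $\delta/100$, and add $\delta/2$. Interpolate linearly between block centres, with constant extension at the ends, to obtain $S$.

2. **Local maxima.** Find the templates $\theta_i$ at which $\mathcal F(\theta;y)$ is largest within distance $2r$, breaking ties in a fixed order. Put $\hat h_i=P_{\theta_i}y$ and $\rho_i=\|\hat h_i\|$. Keep as candidates those with
$$
\rho_{\rm th}\le\rho_i\le(1+\sup|u|)\sqrt L,\qquad \rho_{\rm th}=(1+4\delta)\sqrt L,
$$
where the supremum is over the population.

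3. **Confirmation.** Put $D_\beta=\sum_i\beta_i\hat h_i$. Minimize, to within an additive error of 1, the convex function
$$
Q(\beta)=\frac\gamma2\|D_\beta\|^2-\sum_i\beta_i\rho_i(\rho_i-\rho_{\rm th}),\qquad 0\le\beta_i\le1. \tag{10}
$$

4. **Subtraction.** Add the $\hat h_i$ with $\beta_i\ge1/2$ to the catalogue, and replace $y$ by $y-D_\beta$.

Step 3 takes the place of the coincidence test of [3]. It asks whether a candidate stays above threshold once a small fraction of all confirmed candidates has been removed. Fractional subtraction goes back to gCLEAN [22], and a related comparison of $\mathcal F$ before and after subtraction appears in [8].

Each round needs one pass over the bank and one convex quadratic program. The total cost is therefore polynomial in $\kappa$. The population enters only through the tuning constants.

## 6. Results and evaluation

### 6.1. Evaluation

A *catalogue* is any list of at most $B$ nonzero waveforms from the spaces $V_\theta$, computed from the data. The method may be randomized, may know $\Pi$, and may use unlimited computing time. Given $0<\alpha<1$, the catalogue *identifies* source $s$ if some entry has normalized overlap at least $\alpha$ with $h_s$.

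**Theorem.** *Fix $0<\alpha<1$.*

*(a) The number of rounds and their parameters can be chosen, independently of $\kappa$, so that the following holds w.h.p. Apart from at most $\alpha N$ entries and $\alpha N$ sources, the catalogue of section 5 is in one-to-one correspondence with the sources having $q_{S^+}>1$. Each pair satisfies $\|\hat h-h_s\|\le\alpha\|h_s\|$.*

*(b) For every catalogue, the expected number of identified sources with $q_{S^-}<1$ is $o(N)$.*

*(c) For every catalogue, the expected total number of identified sources is at most*

$$
\frac BL\int_0^1\ln\det S_0(t)\,dt+o(N). \tag{11}
$$

When $S^+=S^-$, parts (a) and (b) determine the resolvable population exactly, and the search is optimal among all methods.

### 6.2. Recovery of multiple signals

We show that round $j$ carries out step $j$ of the first recursion in (7). Define

$$
z=n+\sum_{s\in A_j}h_s,\qquad H=\sum_{s\in A_j\setminus A_{j+1}}h_s.
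$$

Call the sources in $H$ *loud* and those in $A_{j+1}$ *faint*. Write the residual as $y=z+e$, so that $e$ collects all earlier errors.

**Proposition.** *Let $\delta$ be small, $\gamma=\delta/C_0$, and $r$ sufficiently large in terms of $\delta$. Put*

$$
\eta=\delta+\Pi\big(1\le q_{S_j}\le(1+12\delta)^2\big).
$$

*Then w.h.p., for every $e$ with $\|e\|^2\le\delta^4B$:*

- *The new residual is $z-H+e_{\rm new}$, with $\|e_{\rm new}\|^2\le C\eta B$.*
- *Apart from $C\eta N$ exceptions, the new entries and the loud sources are paired one-to-one, with $\|\hat h-h_s\|^2\le C\delta\|h_s\|^2$.*

*The constants $C$ do not depend on $\delta$ or $r$.*

*Proof.*

**Noise model.** Consider the sum of $zz^\dagger$ over a block. The cross terms between different sources, and between sources and noise, have mean zero and total variance $O(B)$. The remaining terms obey the law of large numbers. So the block average of $zz^\dagger$ converges in probability to that of $S_j$.

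The error $e$ changes a block average by at most $C(K\delta^4)^{1/2}\le C\delta^{3/2}$. For large $C_1$, the matrix $S_j$ varies by at most $\delta/100$ over a block. Hence w.h.p.

$$
S_j\le S\le S_j+\delta.
$$

The slopes of $S$ are $O(\delta K)=O(1)$, so $S$ is a weight. Only finitely many such $S$ can arise, independently of $\kappa$. We may therefore treat $S$ as fixed in the probability estimates. In particular, (9) holds for both $z$ and $H$.

**Good sources.** Call a source in $A_j$ *good* if it meets the following three conditions, and *bad* otherwise.

- Its value of $q_{S_j}$ lies outside $[1,(1+12\delta)^2]$.
- No other source is within distance $2R$.
- Every template within $3r$ of it has $\|P_\theta(z-h_s)\|\le\delta\sqrt L$ and $\|P_\theta e\|\le\delta\sqrt L$.

A given source violates the second condition with probability $o(1)$. The same holds for the condition on $z-h_s$, by lemma 3 applied to the other sources and a union bound over $C(3rL)^3$ templates.

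Suppose $k$ sources violate the condition on $e$. For each, choose a unit vector $v_s$ in an offending template space with $\langle v_s,e\rangle>\delta\sqrt L$. By (5) and (8),

$$
k\delta\sqrt L\le\|e\|\,\Big\|\sum v_s\Big\|\le\|e\|\,\big(k+o(N)\big)^{1/2}.
$$

Thus $k\le\|e\|^2/(\delta^2L)+o(N)\le C\delta^2N$. Altogether, w.h.p. at most $C\eta N$ sources are bad.

**Candidates.** Candidates are more than $2r$ apart, so at most one lies within $r$ of any source. Using lemma 1, choose $r$ so large that $\ell$ sources, each at distance greater than $r$ from $\theta$, contribute at most $\delta\sqrt L$ to $\|P_\theta z\|$.

Let $s$ be good and loud. Then $\|h_s\|\ge(1+10\delta)\sqrt L$. Some template within $r$ of it has

$$
\|P_\theta y\|\ge\|h_s\|-3\delta\sqrt L\ge(1+7\delta)\sqrt L.
$$

Templates at distances between $r$ and $3r$ have $\|P_\theta y\|\le3\delta\sqrt L$. The loudest template within $3r$ therefore lies within $r$. It is a local maximum and passes both cuts in step 2. We call this candidate *true*.

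A true candidate satisfies $\|P_{\theta_i}h_s\|\ge\|h_s\|-5\delta\sqrt L$, and consequently

$$
\|\hat h_i-h_s\|^2=\|P_{\theta_i}(y-h_s)\|^2+\|h_s\|^2-\|P_{\theta_i}h_s\|^2\le C\delta L. \tag{12}
$$

Call a candidate *undecided* if it is within $r$ of a bad source. Call it *false* if it is neither true nor undecided. Define

$$
c_i=\mathrm{Re}\langle\hat h_i,z-\gamma H\rangle-\rho_{\rm th}\,\rho_i.
$$

By (9), $\gamma|\langle\hat h_i,H\rangle|\le\delta\sqrt L\,\rho_i$, and $|c_i|\le CL$ for all candidates.

For a true candidate, $\mathrm{Re}\langle\hat h_i,z\rangle\ge\rho_i(\rho_i-\delta\sqrt L)$. This gives $c_i\ge\delta L$.

A false candidate is either within $r$ of a good faint source, or farther than $r$ from every source in $z$. In the first case $\|P_{\theta_i}z\|\le(1+2\delta)\sqrt L$. In the second case the same bound holds unless $\|P_{\theta_i}z^{\theta_i}\|>(1+\delta)\sqrt L$. By lemma 3, the expected number of such exceptional templates is at most

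$$
CB\kappa^2L^3\,e^{-(1+\delta)^2L+o(L)}=o(N).
$$

So w.h.p. all but $o(N)$ false candidates have $c_i\le-\delta L$.

**Confirmation.** Let $\beta$ be the output of step 3. Define $\beta_i^*$ to be 1 for true candidates, 0 for false ones, and $\beta_i$ for undecided ones. Put

$$
e'=D_{\beta^*}-H,\qquad \Delta=D_\beta-D_{\beta^*}.
$$

Assign each undecided candidate to a bad source within $r$ of it. Then $e'$ is a sum of terms $\varphi_{\theta_s}g_s$ with $\|g_s\|_*\le C(1+r)\sqrt L$. The squared norm of a term is at most $C\delta L$ for a good source, by (12), and at most $CL$ for a bad one. Since $r^2LX=o(B)$ w.h.p., lemma 2 gives

$$
\|e'\|^2\le C\eta B. \tag{13}
$$

Using $\rho_i^2=\langle\hat h_i,z+e\rangle$, we find $\partial_iQ(\beta^*)=-c_i-\mathrm{Re}\langle\hat h_i,e-\gamma e'\rangle$. The inequality $Q(\beta)\le Q(\beta^*)+1$ therefore reads

$$
\frac\gamma2\|\Delta\|^2-\sum_i(\beta_i-\beta_i^*)\,c_i\le\mathrm{Re}\langle\Delta,e-\gamma e'\rangle+1.
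$$

Insert the bounds on $c_i$, and use $\mathrm{Re}\langle\Delta,v\rangle\le\gamma\|\Delta\|^2/4+\|v\|^2/\gamma$. This yields

$$
\frac\gamma4\|\Delta\|^2+\delta L\sum_i|\beta_i-\beta_i^*|\le\frac2\gamma\|e\|^2+2\gamma\|e'\|^2+o(B).
$$

With $\gamma=\delta/C_0$ and (13), we obtain $\|\Delta\|^2\le C\eta B$ and $\sum_i|\beta_i-\beta_i^*|\le C\eta N$.

The first bound controls $e_{\rm new}=e-e'-\Delta$. The second shows that at most $C\eta N$ true candidates are rejected and at most $C\eta N$ false ones accepted. The bad sources and undecided candidates number at most $C\eta N$. Together with (12), this proves the proposition. ∎

*Proof of part (a).* Choose $J$ such that $\Pi(A_J\cap\{q_{S^+}>1\})<\alpha/4$. For each round, $\eta_j\to0$ as $\delta_j\to0$. We can therefore choose $\delta_{J-1},\dots,\delta_0$, in that order, so that

$$
C\eta_j\le\frac{\alpha^2}{2J}\quad(j<J),\qquad C\eta_j\le\delta_{j+1}^4\quad(j<J-1).
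$$

The first round has $e=0$, and each round supplies the hypothesis of the next. Adding the errors of the $J$ rounds proves (a). ∎

### 6.3. Limits on any search

The idea is that the faint sources already use up the capacity of the data. Identifying some of them would require more information than the data can carry.

*Proof of part (b).* It suffices to treat the sources in $A_J^-$ for each fixed $J$. Constants may now depend on $J$ and $\alpha$.

Divide these sources into the layers $A_j^-\setminus A_{j-1}^-$, discarding null layers. Condition on each source's layer, on the parameters of all sources outside $A_J^-$, and on any randomness used by the method. Subtract the known sources from $x$. W.h.p. each layer contains its expected number of sources up to a factor $1+o(1)$, and we work on this event.

Number the remaining sources in order of increasing layer. Their parameters $\zeta_s=(\theta_s,a_s)$ are independent, with uniform frequencies, uniform phases and bounded sky densities. Put

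$$
y_s=n+\sum_{i\le s}h_i,\qquad \Sigma_s(t)=1+\frac LB\sum_{i\le s}\mathrm E\,u_i(t)u_i(t)^\dagger.
$$

Then $\Sigma_s$ is the covariance of $y_s$. For source $s$ we use the weight $\Sigma_s$ and write $q_s=\|h_s\|^2/L$. In layer $j$ we have $\Sigma_s\ge S^-_{j-1}-o(1)$, so

$$
q_s\le q_{S^-_{j-1}}(u_s)+o(1),\qquad q_{S^-_{j-1}}(u_s)<1. \tag{14}
$$

**Upper bound on the information.** Let $I_s=I(\zeta_s;\,x,\zeta_{>s})$. By the chain rule, $\sum_sI_s$ is the mutual information between all the sources and $x$. A Gaussian maximizes entropy at fixed covariance, and $\ln\det$ is concave. Therefore

$$
\sum_sI_s\le\sum_t\ln\det\Sigma_{\rm last}(t)\le\sum_{t,s}\mathrm{tr}\,\Sigma_{s-1}^{-1}(\Sigma_s-\Sigma_{s-1})=L\sum_s\mathrm Eq_s+o(NL). \tag{15}
$$

**Lower bound on the information.** The Donsker–Varadhan inequality [23] states that

$$
I_s\ge\mathrm EF-\ln\mathrm E'e^F
$$

for any bounded function $F(\zeta_s,x,\zeta_{>s})$. Under $\mathrm E'$, the first argument is replaced by an independent copy.

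Call a direction *regular* if its component normal to the ecliptic has modulus at least $1/L$. A source is regular with probability $1-o(1)$. At regular directions, and within distance $R$ of them, $w$ has density at most $CL/\kappa^2$.

Fix $0<\epsilon<1/2$. Let $M_s$ be the event that the catalogue identifies $h_s$, and let

$$
E_s=\big\{|\langle h_s,y_s\rangle|\ge(1-\epsilon)\|h_s\|^2\big\}.
$$

Here $y_s=x-\sum_{i>s}h_i$ is a function of $(x,\zeta_{>s})$. Take

$$
F=(1-2\epsilon)\,L\,\max\big(q_s1_{E_s},\,1_{M_s}\big)\,1_{\rm regular}.
$$

First consider the independent copy. By lemma 1, identification requires a bounded distance to one of at most $B$ entries. The copy is thus regular and identified with probability at most $CL/\kappa^2=e^{-L+o(L)}$.

Given a regular copy, the probability that some source lies within $R$ of it is also at most $e^{-L+o(L)}$. By lemma 3, the conditional probability of $E_s$ is then at most

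$$
e^{-(1-\epsilon)^2q_sL+o(L)}+e^{-L+o(L)}.
$$

Since $q_s\le1+o(1)$ by (14), these estimates give $\ln\mathrm E'e^F\le o(L)$.

Now consider the true law. Given $\zeta_s$, the quantity $\langle h_s,y_s\rangle-\|h_s\|^2$ has mean zero and variance at most $q_sL$. Chebyshev's inequality gives $\mathrm E[q_s1_{E_s^c}]\le1/(\epsilon^2L)$. Also $\max(q1_E,1_M)\ge q1_E+(1-q)1_M$. Hence, uniformly in $s$,

$$
I_s\ge(1-2\epsilon)L\,\big\{\mathrm Eq_s+\mathrm E[(1-q_s)1_{M_s}]\big\}-o(L). \tag{16}
$$

**Comparison.** Sum (16), compare with (15), and let $\epsilon\to0$ after $\kappa\to\infty$. The result is

$$
\sum_s\mathrm E[(1-q_s)1_{M_s}]\le o(N).
$$

By (14), $1-q_s$ is bounded below, up to $o(1)$, by a strictly positive random variable whose law depends only on the layer. It follows that $\sum_s\Pr(M_s)=o(N)$. ∎

*Proof of part (c).* Keep all $N$ sources and take $F=L\,1_{M_s}1_{\rm regular}$. The same estimate gives $I_s\ge L\Pr(M_s)-o(L)$. The first inequality in (15) gives $\sum_sI_s\le B\int_0^1\ln\det S_0\,dt+O(1)$. ∎

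### 6.4. Power-law populations

Write $a=\sqrt\sigma\,\hat a$ with $|\hat a|=1$, and put $v=G\hat a$. Define the power below a cut $\chi$ by

$$
W(\chi)=\mathrm E\big[\sigma1_{\sigma<\chi}\,\big|\,\hat k,\hat a\big].
$$

With instrumental noise alone, the threshold is at $\chi_0=1/q_1(v)$.

**Corollary 1.** *Suppose that $W(\chi)/\chi$ is non-increasing for $\chi\ge\chi_0$, for almost every $(\hat k,\hat a)$. Then $S^+=S^-$ at every source density $\mu$, and the search is optimal.*

*Proof.* We use the scaling argument of Yates [24]. Since $\mathcal T(S)=1+\mu\mathrm E[vv^\dagger W(1/q_S(v))]$, the hypothesis gives

$$
\mathcal T(\lambda S)\le\lambda\mathcal T(S)-(\lambda-1)\qquad(\lambda\ge1).
$$

Let $\lambda\ge1$ be minimal with $S^+\le\lambda S^-$. Applying $\mathcal T$ gives $S^+\le\lambda S^--(\lambda-1)$. Because $S^-$ is bounded, this contradicts minimality unless $\lambda=1$. ∎

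Suppose $\sigma$ has conditional density proportional to $\sigma^{-1-p}$ on $[\sigma_0,\sigma_1]$, with $p>0$. Away from the upper cutoff, the counts then fall as $\mathrm{SNR}^{-2p}$. The condition $\chi W'\le W$ holds whenever

$$
\chi/\sigma_0\ge p^{1/(p-1)},
$$

where the right side is read as $e$ at $p=1$. For $p\ge1$, which includes a uniform disc ($p=1$) and a uniform volume ($p=3/2$), the right side is at most $e$. It is then enough that the power law continues a factor $\sqrt e\approx1.65$ in SNR below the instrumental threshold. Mixtures of such populations also satisfy the hypothesis.

### 6.5. Approaching the Shannon bound

Markov's inequality gives

$$
\mu\,\Pi(q_{S_0}\ge1)\le\int_0^1\mathrm{tr}\,(1-S_0^{-1})\,dt<m.
$$

The first round alone therefore recovers at most $m/L$ sources per bin, to leading order. Further rounds remove this ceiling.

**Corollary 2.** *Fix $\mu>0$, $0<\epsilon<1$ and an admissible law of $(\hat k,\hat a)$. There is an amplitude distribution for which $q_{S^+}>1$ almost surely and $\int_0^1\ln\det S_0\,dt\le(1+2\epsilon)\mu$.*

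For this population the search recovers essentially all $\mu/L$ sources per bin, which is within a factor $1+2\epsilon$ of the bound (11). Its gain over a single round is at least $\mu/m$, and $\mu$ is arbitrary.

*Proof.* We adapt the power allocation of [16]. Take an equal mixture of $M$ groups and put $U_0=1$. In group $i$, choose $|a|$ so that $q_{U_{i-1}}(u)$ is uniform on $[1+\epsilon,1+2\epsilon]$. Then set

$$
U_i=U_{i-1}+(\mu/M)\,\mathrm E_i[uu^\dagger].
$$

The response assumption gives $\sup|u|^2\le C\sup_t|U_{i-1}|$ in group $i$. Hence $U_i\le e^{C\mu}$ and $U_i-U_{i-1}\le C\mu e^{C\mu}/M$. For large $M$, every source in group $i$ therefore has $q_{U_i}>1$.

Starting from $S_0=U_M$, induction gives $S_j\le U_{M-j}$, and $A_M$ is null. Finally, by concavity,

$$
\int_0^1\ln\det U_M\,dt\le\frac\mu M\sum_i\mathrm E_i\,q_{U_{i-1}}\le(1+2\epsilon)\mu.\qquad∎
$$

## 7. Conclusions and outlook

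We have given an $\mathcal F$-statistic search with proven control of both secondary maxima and source confusion. At large Doppler index it achieves the ideal subtraction assumed in foreground forecasts, with threshold $\mathrm{SNR}^2=4\ln\kappa$. For the power-law populations of section 6.4, no global fit resolves a larger fraction of the binaries. In the same limit, corollary 2 answers the question of [15]: the Shannon bound can be approached arbitrarily closely in polynomial time.

These are leading-order statements. At 3 mHz, $\kappa\approx9$, and the threshold formula gives an SNR of about 3, compared with about 7 in practice [14]. Subleading terms are thus important at LISA's actual frequencies. We have not tested the pipeline on simulated data and make no claim about its performance there relative to existing codes.

The model also assumes monochromatic signals, a narrow band and bounded scaled amplitudes. For populations with $S^-\ne S^+$, such as dense populations of nearly equal brightness, the theorem does not decide which sources between the two thresholds a more expensive method could resolve. That gap and the finite-$\kappa$ corrections remain open.
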